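\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Gnc}{\Gamma^{\mathrm{nc}}}
\newcommand{\WQSym}{\mathbf{WQSym}}
\newcommand{\QSym}{\mathit{QSym}}
\newcommand{\sym}[1]{\langle #1\rangle}
\DeclareMathOperator{\CIE}{CIE}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\cone}{cone}
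\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\nul}{nul}

\title{Cyclic inclusion-exclusion in monotone classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
F\'eray proved that cyclic inclusion-exclusion generates all linear relations between $P$-partition generating functions in two classes: acyclic directed graphs and bipartite graphs.

We treat every class closed under edge deletion. The quotient of all relations by the cyclic inclusion-exclusion relations of the class is shown to be the first homology group of a complex built on the excluded graphs. The same holds for arbitrary real vector configurations.

We deduce that F\'eray's theorem holds for planar graphs, for every bound on the height, inside every host graph, and in every finite root system. It holds for maximum degree at most $d$ if and only if $d\neq2$. In general, the quotient can be any finitely generated abelian group.
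\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an acyclic directed graph on $[n]=\{1,\dots,n\}$. Its generating functions in commuting and in noncommuting variables are
\[
\Gamma(G)=\sum_f x_{f(1)}\cdots x_{f(n)},\qquad \Gnc(G)=\sum_f a_{f(1)}\cdots a_{f(n)},
\]
where $f$ runs over the maps from $[n]$ to the positive integers with $f(i)\le f(j)$ for each edge $(i,j)$. These maps are the $P$-partitions of Stanley \cite{Stanley}, and $\Gamma(G)$ led Gessel \cite{Gessel} to quasi-symmetric functions.

To each cycle $C$ of the undirected version of $G$, F\'eray \cite{Feray} attaches an alternating sum $\CIE_{G,C}$ of subgraphs of $G$, called a \emph{cyclic inclusion-exclusion element}. He proves that these elements span the kernels of $\Gnc$ and $\Gamma$. By a separate argument, he obtains the same statement inside the class of bipartite graphs. The second result does not follow formally from the first, since the derivation of a relation between bipartite graphs might pass through other graphs.

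The statement makes sense for any \emph{monotone class} $\F$, that is, any set of acyclic graphs on $[n]$ closed under edge deletion. It is not always true. Call \emph{defect} of $\F$ the group of integer relations between the $\Gnc(G)$ with $G\in\F$, modulo the elements $\CIE_{G,C}$ with $G\in\F$.
\bigskip

Our main result (Theorem~\ref{thm:main}) determines the defect of every monotone class:
\[
\Def(\F)\simeq \HH_1(\A,\F).
\]
The right-hand side is the first homology group of a complex which has one generator for each acyclic graph \emph{outside} $\F$. The grading is the number of independent cycles, and the differential deletes an edge which is not a bridge. The group $\HH_0(\A,\F)$ is the cokernel of $\Gnc$ on $\F$, and Theorem~\ref{thm:com} gives the commutative version. We then compute the defect in the following cases.
\begin{itemize}
\item It vanishes for all \emph{convex classes}, which are defined by the solvability of linear inequalities in a convex set (Theorem~\ref{thm:convex}). An example is the class of acyclic subgraphs of height at most $h$ of an arbitrary directed graph. One may moreover impose planarity or bounded tree-width. The four theorems of \cite{Feray} are the cases $h=2$ and $h=n$, for the complete directed graph.
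\item It vanishes for maximum degree at most $d$, except when $d=2$ and $n\ge4$ (Theorem~\ref{thm:degree}).
\item It can be any finitely generated abelian group, even for classes of bipartite graphs (Theorem~\ref{thm:universal}). In particular, F\'eray's statement may hold over $\C$ and fail over $\Z$.
\end{itemize}
Theorems~\ref{thm:main} and~\ref{thm:convex} are proved for all finite sets of real vectors, graphs being the case of the root system of type $A$. They thus also cover the cones of Reiner's signed posets \cite{Reiner}.
\bigskip

The proof has two steps. We first characterize the classes whose deletion complex is exact, by a condition on certain maps to spheres, and we check this condition for convex classes. We then show that, in any monotone class, the inhomogeneous relations $\CIE_{G,C}$ can be replaced by homogeneous relations between forests, compatibly with inclusions of classes.
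\bigskip

Several earlier works are close to this one. When $\F$ consists of all subgraphs of one acyclic graph, the vanishing of the defect amounts to the Varchenko--Gelfand presentation of the ring of Heaviside functions of an arrangement \cite{VG}. For versions of this ring on a cone, or on all faces, see Dorpalen-Barry \cite{DB} and Rhoades \cite{Rhoades}. In these presentations every monomial may be used, whereas our problem is to stay inside a prescribed set of monomials. The passage from posets to valuations on cones is due to Boussicault, F\'eray, Lascoux and Reiner \cite{BFLR}, and the span of all poset cones is studied by Ardila and Sanchez \cite{AS}. Relations between all the simplices of a point configuration are considered in \cite{Alek,DHSS}. The origins of our tools are indicated where they are used.
\bigskip

Section~\ref{sec:prelim} fixes the setting and Section~\ref{sec:complex} studies the deletion complex. The formula for the defect is proved in Section~\ref{sec:kernel} and evaluated in Section~\ref{sec:classes}. Section~\ref{sec:forests} applies it to oriented forests.

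\section{Preliminaries}\label{sec:prelim}

Coefficients are integers unless otherwise stated. Tensoring with $\C$ gives the setting of \cite{Feray}.

\subsection{Vector configurations and monotone classes}
Fix a real vector space $V$, with a scalar product, and a finite spanning set $E\subset V\setminus\{0\}$. The \emph{rank} of $S\subseteq E$ is $\rk S=\dim\Span S$, and its \emph{nullity} is $\nul S=|S|-\rk S$.

\begin{definition}
A set $S\subseteq E$ is \emph{acyclic} if some $f\in V^*$ is positive on $S$. We write $\A$ for the family of acyclic sets. A \emph{monotone class} is a non-empty family $\F\subseteq\A$ closed under taking subsets. We denote by $\Z\F$ the free abelian group with basis $([S])_{S\in\F}$.
\end{definition}

In the \emph{graph case}, $V$ is the hyperplane of vectors of sum zero in $\R^n$ and $E=\{e_j-e_i: i\ne j\}$. We identify $e_j-e_i$ with the edge $(i,j)$, also written $ij$. Elements of $V^*$ are functions $[n]\to\R$ modulo constants. Acyclic sets are then acyclic directed graphs, linearly independent sets are oriented forests, and the nullity is the number of independent cycles.

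\subsection{Generating functions and cones}
For $S\subseteq E$, let $\gamma(S)$ be the indicator function of the cone
\[
\{f\in V^*: f(\alpha)\ge0\text{ for all }\alpha\in S\},
\]
and extend $\gamma$ linearly. In the graph case, $\gamma(G)(f)$ is the coefficient of $a_{f(1)}\cdots a_{f(n)}$ in $\Gnc(G)$. It depends only on the ordered list of level sets of $f$, which is a set composition of $[n]$. The group $\WQSym_n$ of word quasi-symmetric functions of degree $n$ is the group of integer-valued functions on set compositions, so we may identify $\gamma$ with $\Gnc$. The rank of $\WQSym_n$ is the ordered Bell number $\beta_n$.

We use two classical facts on the convex cone $\cone S$ generated by a set $S\subseteq E$. First, it has a triangulation into cones generated by independent subsets of $S$ \cite{DRS}. Second, duality of polyhedral cones preserves linear relations between indicator functions (\cite{Lawrence}, \cite[Section IV.1]{Barvinok}). Thus
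\begin{equation}\label{eq:polar}
\sum_{S\subseteq E} c_S\,\gamma(S)=0\quad\Longleftrightarrow\quad\sum_{S\subseteq E} c_S\,\mathbf 1_{\cone S}=0 .
\end{equation}
These facts give a short proof of the following lemma, whose graph case is in \cite{Feray}.

\begin{lemma}\label{lem:onto}
If $E=-E$, then $\gamma(\Z\A)$ is the group of all integer-valued functions which are constant on the open faces of the arrangement $(\alpha^\perp)_{\alpha\in E}$. In the graph case, $\gamma(\Z\A)=\WQSym_n$.
\end{lemma}
\begin{proof}
This group is spanned by the indicator functions of the closed faces. As $E=-E$, each of them is $\gamma(S)$ for some $S\subseteq E$. Triangulate $\cone S$ and apply inclusion-exclusion to the maximal cones. By \eqref{eq:polar}, $\gamma(S)$ is an integer combination of functions $\gamma(B)$ with $B$ independent, and independent sets are acyclic.
\end{proof}

\subsection{Cyclic inclusion-exclusion and the defect}
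An \emph{oriented circuit} is a minimal dependent set $C\subseteq E$ with a decomposition $C=C^+\sqcup C^-$ such that $\sum_{C^+}\lambda_\alpha\alpha=\sum_{C^-}\lambda_\alpha\alpha$ for some $\lambda_\alpha>0$. Exchanging $C^+$ and $C^-$ gives the other orientation. If $C$ lies in an acyclic set $S$, both parts are non-empty, and we put
\[
\CIE_{S,C}=\sum_{T\subseteq C^+}(-1)^{|T|}\,[S\setminus T].
\]
In the graph case $C$ is a cycle, $C^+$ is the set of edges traversed forwards, and this is the definition of \cite{Feray}. We have
\[
\gamma(\CIE_{S,C})=\prod_{\alpha\in S\setminus C^+}\gamma(\{\alpha\})\prod_{\alpha\in C^+}\big(\gamma(\{\alpha\})-1\big)=0,
\]
since no linear form is non-negative on $C^-$ and negative on $C^+$.

\begin{definition}
Let $Q(\F)$ be the quotient of $\Z\F$ by the elements $\CIE_{S,C}$ with $S\in\F$. The \emph{defect} $\Def(\F)$ is the kernel of $\gamma$ on $Q(\F)$. The class $\F$ is \emph{complete} if $\Def(\F)=0$, that is, if its own cyclic inclusion-exclusion elements span the kernel of $\gamma$ on $\Z\F$.
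\end{definition}

\begin{example}\label{ex:forests}
There are $19$ oriented forests on three vertices, while $\beta_3=13$. Forests have no cycles, so this class is not complete.
\end{example}

\section{The deletion complex}\label{sec:complex}

\subsection{Definition and example}
Let $\F$ be a monotone class. Consider symbols $\sym{\alpha_1,\dots,\alpha_m;o}$, where $\alpha_1,\dots,\alpha_m$ lists the elements of a set $S\in\F$ and $o$ is an orientation of $\Span S$. A symbol changes sign when two vectors are exchanged or when $o$ is reversed. Let $D_i(\F)$ be the group generated by the symbols with $\nul S=i$; it is free, with one generator for each such $S$. Define
\[
\partial\sym{\alpha_1,\dots,\alpha_m;o}=\sum_j(-1)^{j-1}\sym{\alpha_1,\dots,\widehat{\alpha_j},\dots,\alpha_m;o},
\]
the sum being over those $j$ for which deleting $\alpha_j$ does not change the span.

For a subspace $L$, put $\F_L=\{S\in\F:S\subset L\}$. This is a simplicial complex. We have $D_\bullet(\F)=\bigoplus_L D^L_\bullet(\F)$, where $D_\bullet^L(\F)$ collects the sets with span $L$. Once $L$ is oriented, and up to a shift, $D_\bullet^L(\F)$ is the augmented chain complex of $\F_L$ modulo the faces which do not span $L$. Hence $\partial^2=0$.

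\begin{definition}
We call $D_\bullet(\F)$ the \emph{deletion complex}\footnote{When $\F$ is a full simplex, this is, up to the orientations, the relative atomic complex of the theory of Orlik--Solomon algebras \cite{Yuz}.} of $\F$, and write $\HH_i(\F)=\bigoplus_L\HH_i^L(\F)$ for its homology. If $\F\subseteq\G$ are monotone classes, $\HH_i(\G,\F)$ is the homology of $D_\bullet(\G)/D_\bullet(\F)$.
\end{definition}

If $B$ is independent, an ordering of $B$ orients its span. The resulting symbol does not depend on the ordering, and is denoted $\sym B$. If $S$ has nullity one, it contains a single circuit $C$. Cramer's rule $\sum_j(-1)^{j-1}\det(S\setminus\alpha_j)\,\alpha_j=0$ shows that the boundary of $S$ is, up to sign,
\begin{equation}\label{eq:flip}
\sum_{\alpha\in C^+}\sym{S\setminus\alpha}-\sum_{\alpha\in C^-}\sym{S\setminus\alpha}.
\end{equation}

\begin{example}
For the triangle $\{12,23,13\}$, we get the relation
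\[
\sym{12,23}=\sym{12,13}+\sym{13,23}
\]
in $\HH_0$. For all acyclic graphs on four vertices, the ranks of $D_0,\dots,D_3$ are $201$, $210$, $108$ and $24$. Their alternating sum is $75=\beta_4$, which will be explained by Theorem~\ref{thm:convex}.
\end{example}

\subsection{A topological criterion for exactness}
The hyperplanes of $V$ spanned by subsets of $E$ cut $V$ into a fan $\Sigma$ of pointed cones. Let $\LL$ be the set of intersections of these hyperplanes, including $V$. Any independent set $B$ extends to a basis of $V$ inside $E$. Therefore $\Span B\in\LL$, and $\cone B$ is a union of cones of $\Sigma$. The same then holds for every subset of $E$.

For $L\in\LL$, let $W_L$ be the free abelian group on the cones of $\Sigma$ with span $L$, and put $W=\bigoplus_L W_L$. For $S\subseteq E\cap L$, let $w_L(S)\in W_L$ be the sum of those cones with span $L$ which lie in $\cone S$. It is zero unless $S$ spans $L$. Define
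\[
\iota:D_0(\F)\to W,\qquad \iota\sym B=w_{\Span B}(B).
\]
The proof below shows that $\iota\partial=0$, so that $\iota$ is also defined on $\HH_0(\F)$.

\begin{definition}
The class $\F$ is \emph{exact} if $\HH_i(\F)=0$ for $i>0$ and $\iota$ is injective on $\HH_0(\F)$.
\end{definition}

Let $\Sph(L)$ be the unit sphere of $L$. Since members of $\F$ are acyclic, there is a continuous map $\rho_L:|\F_L|\to\Sph(L)$ which sends the point with barycentric coordinates $(t_\alpha)$ to the unit vector in the direction of $\sum t_\alpha\alpha$.

\begin{proposition}\label{prop:criterion}
A monotone class $\F$ is exact if and only if, for every non-zero $L\in\LL$, the map $\rho_L$ is injective on singular homology in all degrees $\ge\dim L-1$.
\end{proposition}
\begin{proof}
The fan $\Sigma$ makes $\Sph(V)$ a cell complex. The map $\rho_V$ sends the simplex $S$ onto $\Sph(V)\cap\cone S$, a subcomplex of dimension $\rk S-1$. It is therefore cellular. On cellular chains it sends a dependent set to zero. It maps an independent set $B$ homeomorphically, hence to the sum of the top-dimensional cells in $\cone B$, coherently oriented.

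Let $Z$ be the mapping cone of this chain map. A basis of $Z$ consists of the non-empty $S\in\F$, in degree $|S|$, and of the non-zero cones $\tau\in\Sigma$, in degree $\dim\tau-1$. Fix $L\in\LL$ of dimension $k\ge1$. The basis elements whose span is contained in $L$, respectively strictly contained in $L$, generate subcomplexes $Z_{\le L}$ and $Z_{<L}$. Up to signs, the quotient $Z_L=Z_{\le L}/Z_{<L}$ is
\[
\cdots\longrightarrow D_1^L(\F)\overset{\partial}{\longrightarrow}D_0^L(\F)\overset{\iota}{\longrightarrow}W_L,
\]
with $W_L$ in degree $k-1$. This proves $\iota\partial=0$. The summand of the zero subspace is an isomorphism $\Z\to\Z$. Hence $\F$ is exact if and only if, for all non-zero $L\in\LL$,
\begin{equation}\label{eq:condA}
H_j(Z_L)=0\quad\text{for }j\ge\dim L.
\end{equation}
On the other hand, $Z_{\le L}$ is the mapping cone of $\rho_L$. For $j\ge k$ we have $H_j(\Sph(L))=0$, so $H_j(Z_{\le L})$ is the kernel of $\rho_L$ on $H_{j-1}(|\F_L|)$. The condition of the proposition thus reads
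\begin{equation}\label{eq:condB}
H_j(Z_{\le L})=0\quad\text{for }j\ge\dim L.
\end{equation}

Suppose that \eqref{eq:condA} holds for all non-zero $M\in\LL$ strictly contained in $L$. Filter $Z_{<L}$ by the dimension of the span. The successive quotients are sums of complexes $Z_M$, whose homology lies in degree $\dim M-1\le k-2$. Hence $H_j(Z_{<L})=0$ for $j\ge k-1$, and $H_j(Z_{\le L})\simeq H_j(Z_L)$ for $j\ge k$. This shows that \eqref{eq:condA} for all $L$ implies \eqref{eq:condB} for all $L$. It also gives the converse, by induction on $\dim L$.
\end{proof}

\begin{remark}
Comparing simplices with cells modulo lower-dimensional subspaces is a classical method in scissors congruence \cite{Dupont}. Homological vanishing conditions indexed by the flats of a matroid are used, for other purposes, by Kalai and Meshulam \cite{KM}.
\end{remark}

\subsection{Convex classes}
\begin{definition}
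Let $K\subseteq V^*$ be a non-empty convex set and $b:E\to[0,+\infty]$ a function. The associated \emph{convex class} is
\[
\F(K,b)=\{S\subseteq E:\text{ some }f\in K\text{ satisfies }f(\alpha)>b(\alpha)\text{ for all }\alpha\in S\}.
\]
\end{definition}

It is a monotone class, since $b\ge0$.

\begin{example}\label{ex:convex}
We have $\A=\F(V^*,0)$. The family $2^S$ of subsets of an acyclic set $S$ is also convex: take $K=V^*$, with $b=0$ on $S$ and $b=+\infty$ elsewhere.
\end{example}

\begin{proposition}\label{prop:convex}
Every convex class is exact.
\end{proposition}
\begin{proof}
Let $\F=\F(K,b)$. We may assume that $K$ is open. Indeed, choose a form $f_S\in K$ as in the definition for each $S\in\F$, and $\delta>0$ such that $f_S(\alpha)>b(\alpha)+\delta$ whenever $\alpha\in S\in\F$. If $N=\{g\in V^*:|g(\alpha)|<\delta\text{ for all }\alpha\in E\}$, then $\F=\F(K+N,b+\delta)$.

Fix $L\in\LL$ of dimension $k\ge1$, and identify $L^*$ with $L$ by the scalar product. The image $K_L$ of $K$ in $L^*$ is open and convex, and so are the sets
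\[
U_\alpha=\{f\in K_L:f(\alpha)>b(\alpha)\},\qquad\alpha\in E\cap L.
\]
Their nerve is $\F_L$, and their union $U$ does not contain $0$. By the nerve theorem \cite[Section 4.G]{Hatcher}, a partition of unity $(t_\alpha)$ subordinate to this cover defines a homotopy equivalence $\nu:U\to|\F_L|$. Each $f\in U$ is positive on $\sum t_\alpha(f)\alpha$. Thus $\rho_L\nu(f)$ is never antipodal to $\pi(f)=f/\|f\|$, and $\rho_L\nu$ is homotopic to $\pi:U\to\Sph(L)$.

An open ray from the origin meets $K_L$ in an interval. Since $b\ge0$, the points $f$ of the ray with $f(\alpha)>b(\alpha)$ for at least one $\alpha\in E\cap L$ form a half-line, possibly empty. So the fibres of $\pi$ are intervals. As $U$ is open, $\pi(U)$ is open and $\pi$ has local sections over it. These can be glued by a partition of unity, and $U$ retracts linearly along the fibres onto the resulting section. Hence $U\to\pi(U)$ is a homotopy equivalence.

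It remains to see that the inclusion $\pi(U)\subseteq\Sph(L)$ is injective on homology in degrees $\ge k-1$. This is clear if $k=1$ or $\pi(U)=\Sph(L)$. Otherwise $\pi(U)$ is homeomorphic to an open subset of $\R^{k-1}$, and has no homology in these degrees \cite[Proposition 3.29]{Hatcher}. We conclude by Proposition~\ref{prop:criterion}.
\end{proof}

\begin{remark}
The topology of some of these simplicial complexes is known. See Bj\"orner and Welker \cite{BW} for acyclic graphs, and \cite{BKZ} with its references for complexes of sets avoiding zero or a given vector.
\end{remark}

\section{The kernel in an arbitrary monotone class}\label{sec:kernel}

\subsection{A valuation}
For each $L\in\LL$, choose a form $\xi_L\in V^*$ which vanishes on $L$ and on no vector of $E\setminus L$. Define a linear map $\theta:\Z\A\to W$ by
\[
\theta([S])=\sum_{L\in\LL\,:\ \xi_L\ge0\text{ on }S}w_L(S\cap L).
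\]
It records some faces of $\cone S$, in the manner of the frame functionals on the polytope algebra \cite{McMullen}.

\begin{lemma}\label{lem:theta}
If $x\in\Z\A$ and $\gamma(x)=0$, then $\theta(x)=0$.
\end{lemma}
\begin{proof}
Write $x=\sum c_S[S]$ and fix $L\in\LL$. For $f\in V^*$ and small $\varepsilon>0$, the form $\xi_L+\varepsilon f$ is non-negative on $S$ if and only if $\xi_L\ge0$ on $S$ and $f\ge0$ on $S\cap L$. Evaluating $\gamma(x)$ at these forms gives
\[
\sum_{S\,:\ \xi_L\ge0\text{ on }S}c_S\,\gamma(S\cap L)=0.
\]
By \eqref{eq:polar}, the functions $\mathbf 1_{\cone(S\cap L)}$ satisfy the same relation. Evaluate it in the relative interior of a cone $\tau\in\Sigma$ with span $L$: the result is the coefficient of $\tau$ in $\theta(x)$.
\end{proof}

\begin{lemma}\label{lem:lift}
For each $S\in\A$, there is a unique $\Theta_S\in\HH_0(2^S)$ with $\iota(\Theta_S)=\theta([S])$.
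\end{lemma}
\begin{proof}
If $w_L(S\cap L)\ne0$, it is the sum of the $\iota\sym B$ over the maximal cones $\cone B$ of a triangulation of $\cone(S\cap L)$. This gives existence. Uniqueness holds because $2^S$ is exact, by Example~\ref{ex:convex} and Proposition~\ref{prop:convex}.
\end{proof}

\begin{example}\label{ex:indep}
If $B$ is independent, then $\Theta_B=\sum\sym{B'}$, summed over the subsets $B'\subseteq B$ such that $\xi_{\Span B'}\ge0$ on $B$. The term $\sym B$ always occurs.
\end{example}

\subsection{A grading of the quotient}
For a monotone class $\F$, let $\Theta:\Z\F\to\HH_0(\F)$ send $[S]$ to the image of $\Theta_S$ under $\HH_0(2^S)\to\HH_0(\F)$. By construction, $\iota\Theta=\theta$, and $\Theta$ commutes with the maps induced by inclusions of classes.

\begin{proposition}\label{prop:split}
For every monotone class $\F$, the map $\Theta$ induces an isomorphism $Q(\F)\to\HH_0(\F)$.
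\end{proposition}
\begin{proof}
Let $C$ be an oriented circuit in $S\in\F$. The element $\Theta(\CIE_{S,C})$ can first be computed in the class $2^S$. Its image under $\iota$ is zero by Lemma~\ref{lem:theta}, and $2^S$ is exact. So it vanishes in $\HH_0(2^S)$, hence in $\HH_0(\F)$. Thus $\Theta$ is defined on $Q(\F)$.

Let $Q_k\subseteq Q(\F)$ be spanned by the sets of rank at most $k$, with $Q_{-1}=0$, and put $P_k=\bigoplus_{\dim L=k}\HH_0^L(\F)$. As $\Theta_S$ involves only subsets of $S$, we have $\Theta(Q_k)\subseteq P_0\oplus\dots\oplus P_k$. It suffices to prove that each induced map $\Theta^{(k)}:Q_k/Q_{k-1}\to P_k$ is bijective.

We claim that $\psi\sym B=[B]$ defines a map $\psi:P_k\to Q_k/Q_{k-1}$. Let $S\in\F$ have rank $k$ and nullity one, with circuit $C$. Removing two or more elements from $S$ leaves a set of rank less than $k$. The cyclic inclusion-exclusion elements of the two orientations of $C$ therefore give
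\[
\sum_{\alpha\in C^+}[S\setminus\alpha]\equiv[S]\equiv\sum_{\alpha\in C^-}[S\setminus\alpha]\pmod{Q_{k-1}}.
\]
So $\psi$ vanishes on \eqref{eq:flip}, which proves the claim.

In $Q(\F)$, every dependent set is a combination of its proper subsets. Hence $Q_k$ is spanned by independent sets of size at most $k$, and $\psi$ is surjective. Example~\ref{ex:indep} shows that $\Theta^{(k)}\psi$ is the identity. Both maps are thus bijective.
\end{proof}

\subsection{First main result}
\begin{theorem}\label{thm:main}
Let $\F$ be any monotone class, and let $\G$ be an exact class containing it, for instance $\G=\A$. Then
\[
\Def(\F)\simeq\HH_1(\G,\F)\simeq\ker\big(\iota:\HH_0(\F)\to W\big)
\]
and
\[
\gamma(\Z\G)/\gamma(\Z\F)\simeq\HH_0(\G,\F).
\]
In particular, cyclic inclusion-exclusion inside $\F$ spans the kernel of $\gamma$ on $\Z\F$ if and only if $\HH_1(\A,\F)=0$.
\end{theorem}
\begin{proof}
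Let $x\in\Z\G$ with $\gamma(x)=0$. Then $\iota\Theta(x)=0$ by Lemma~\ref{lem:theta}, so $\Theta(x)=0$ by exactness, and $x$ vanishes in $Q(\G)$ by Proposition~\ref{prop:split}. Hence $\gamma$ identifies $Q(\G)$ with $\gamma(\Z\G)$.

It follows that $\Def(\F)$ and $\gamma(\Z\G)/\gamma(\Z\F)$ are the kernel and the cokernel of $Q(\F)\to Q(\G)$. Proposition~\ref{prop:split} identifies this map with $\HH_0(\F)\to\HH_0(\G)$. Since $\HH_1(\G)=0$, we have an exact sequence
\[
0\to\HH_1(\G,\F)\to\HH_0(\F)\to\HH_0(\G)\to\HH_0(\G,\F)\to0.
\]
Finally, $\iota$ is injective on $\HH_0(\G)$, so the middle map has the same kernel as $\iota$ on $\HH_0(\F)$.
\end{proof}

\begin{remark}
Two consequences are not apparent from the definition of the defect. It depends only on the members of $\F$ of nullity at most one. Moreover, it is a direct sum indexed by subspaces $L$, that is, by set partitions of $[n]$ in the graph case.
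\end{remark}

\subsection{Unlabeled graphs and second main result}
Consider the graph case, and assume that $\F$ is stable under the symmetric group $S_n$. Let $\overline Q(\F)$ be the complex span of the isomorphism classes of graphs in $\F$, modulo their cyclic inclusion-exclusion elements. Then $\Gamma$ maps $\overline Q(\F)$ to the space $\QSym_n$ of quasi-symmetric functions of degree $n$. For an $S_n$-module $M$, we write $M_{S_n}$ for its quotient by all $x-\sigma x$.

\begin{theorem}\label{thm:com}
The kernel of $\Gamma:\overline Q(\F)\to\QSym_n$ is isomorphic to $(\HH_1(\A,\F)\otimes\C)_{S_n}$, and its cokernel to $(\HH_0(\A,\F)\otimes\C)_{S_n}$. In particular, if $\F$ is complete, its unlabeled cyclic inclusion-exclusion elements span all relations between the $\Gamma(G)$, $G\in\F$.
\end{theorem}
\begin{proof}
Tensor all groups with $\C$. The group $S_n$ acts on the deletion complexes, with $\sigma\sym B=\sym{\sigma B}$. The maps $\psi$ in the proof of Proposition~\ref{prop:split} are equivariant, hence so are their inverses $\Theta^{(k)}$. The average $\frac1{n!}\sum_\sigma\sigma\Theta\sigma^{-1}$ respects the filtrations and induces the same maps $\Theta^{(k)}$. It is therefore an equivariant isomorphism, which commutes with the inclusion $\F\subseteq\A$. With Lemma~\ref{lem:onto}, the proof of Theorem~\ref{thm:main} now gives an exact sequence of complex $S_n$-modules
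\[
0\to\HH_1(\A,\F)\to Q(\F)\overset{\gamma}{\to}\WQSym_n\to\HH_0(\A,\F)\to0.
\]
The functor $M\mapsto M_{S_n}$ is exact over $\C$, and it turns the middle map into $\Gamma:\overline Q(\F)\to\QSym_n$.
\end{proof}

\section{The kernel in particular classes}\label{sec:classes}

\subsection{Convex classes and third main result}
\begin{theorem}\label{thm:convex}
Let $\G$ be a convex class, and let $\F$ be a monotone class with the same members of nullity at most one as $\G$. Then $\F$ is complete, and the rank of $\gamma(\Z\F)$ is $\sum_{S\in\G}(-1)^{\nul S}$.
\end{theorem}
\begin{proof}
We have $\HH_0(\F)=\HH_0(\G)$, and $\G$ is exact by Proposition~\ref{prop:convex}. So $\F$ is complete by Theorem~\ref{thm:main}. Then $\gamma(\Z\F)\simeq Q(\F)\simeq\HH_0(\G)$, whose rank is the Euler characteristic of $D_\bullet(\G)$.
\end{proof}

For example, let $E$ be any finite root system. By Lemma~\ref{lem:onto}, acyclic sets of roots and cyclic inclusion-exclusion present the group of integer-valued functions on the faces of the reflection arrangement. In the graph case, we obtain the following.

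\begin{corollary}\label{cor:examples}
Let $H$ be a loopless directed graph on $[n]$, possibly with directed cycles. Each condition below defines a complete class of acyclic subgraphs $G$ of $H$.
\begin{enumerate}
\item For a fixed integer $h\ge1$: every directed path of $G$ has at most $h$ vertices.
\item For fixed non-empty intervals $I_1,\dots,I_n$ and delays $\ell_{ij}\ge0$: there are times $f(i)\in I_i$ with $f(j)-f(i)>\ell_{ij}$ for all edges $ij$ of $G$.
\item For a fixed acyclic graph $P$ on $[n]$: the graph $G\cup P$ is acyclic.
\item For $H\subseteq X\times Y$, where $[n]=X\sqcup Y$ and $|X|=|Y|$: the graph $G$ has no perfect matching.
\end{enumerate}
Each class remains complete if $G$ is also required to be planar, or $3$-colourable, or of tree-width at most $t$ for a fixed $t\ge2$.
\end{corollary}
\begin{proof}
Put $b=+\infty$ outside $H$. For (2), take $b(ij)=\ell_{ij}$ on $H$, and let $K$ be the image of $\prod I_i$. Condition (1) is the special case $I_i=[0,h]$, $\ell_{ij}=1$. For (3), take $b=0$ on $H$, and let $K$ be the set of forms positive on $P$.

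For (4), let $v=\sum_{y\in Y}e_y-\sum_{x\in X}e_x$. By the Birkhoff--von Neumann theorem, $G$ has no perfect matching if and only if $v\notin\cone G$. By Farkas' lemma, this means that some $f$ with $f(v)<0$ is non-negative on $G$. As $G$ is acyclic, $f$ can be perturbed to be positive on $G$. So we take $b=0$ on $H$ and $K=\{f:f(v)<0\}$.

The additional requirements are preserved by edge deletion, and are met by every graph with at most one cycle.
\end{proof}

\subsection{A generating family for bounded degree}
From now on we are in the graph case. We write $\sym B$ as the product of commuting symbols $x_{uv}$ over the edges $uv$ of the forest $B$. Let $R$ be a set of edges such that $R\sqcup\{uv,vw,uw\}$ belongs to $\F$ and has no other cycle than this triangle. Then \eqref{eq:flip} gives
\begin{equation}\label{eq:triangle}
\sym R\,x_{uv}x_{vw}=\sym R\,x_{uw}(x_{uv}+x_{vw})\quad\text{in }\HH_0(\F).
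\end{equation}
This is the homogeneous relation of M\'esz\'aros's subdivision algebra \cite{Meszaros}.

\begin{remark}
The reduction used in \cite{Meszaros} gives surjectivity. Fix a form $f$ positive on a forest $B$. If $B$ has a directed path on three vertices, \eqref{eq:triangle} replaces it in $\HH_0(\A)$ by two forests on which $f$ is positive and has a larger sum. So $\HH_0(\A)$ is spanned by forests without such paths, which are the bipartite forests in the sense of \cite{Feray}. By Theorem~\ref{thm:main}, $\gamma(\Z\F)=\WQSym_n$ as soon as $\F$ contains these forests. With Corollary~\ref{cor:examples}(1) and Theorem~\ref{thm:com}, this recovers the four theorems of \cite{Feray} and extends them to every height $h\ge2$.
\end{remark}

Let $\B_d$ be the class of acyclic graphs on $[n]$ in which each vertex meets at most $d$ edges, so that $\B_\infty=\A$. Let $\B_d^\triangle$ consist of the members of $\B_d$ which are forests, or whose only cycle is a triangle.

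A \emph{pattern} is a set partition of $[n]$ together with a set composition of each block, whose first part contains the minimum of the block. Reading each composition as a cycle, a pattern is the same as a set partition of $[n]$ into parts, with a permutation of these parts. There are thus $\beta_n$ patterns.

Put $y_{uv}=x_{uv}+x_{vu}$. Given a pattern $p$, list each block part by part, in increasing order inside each part. For any two consecutive elements $u,v$ of such a list, take the factor $y_{uv}$ if they are in the same part, and $x_{uv}$ otherwise. The product of all these factors is a sum of forests, denoted $z_p$.

\begin{example}
If $p$ consists of the compositions $14|6|25$ and $3|7$, then $z_p=y_{14}\,x_{46}\,x_{62}\,y_{25}\,x_{37}$.
\end{example}

\begin{lemma}\label{lem:patterns}
Let $3\le d\le\infty$, and let $\F$ be a monotone class with $\B_d^\triangle\subseteq\F\subseteq\B_d$. Then the elements $z_p$ span $\HH_0(\F)$.
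\end{lemma}
\begin{proof}
Take a forest in $\F$ and root each component at its minimum. Suppose that some vertex has two children. Choose such a vertex $v$ of maximal depth, and two of its children $s,t$. Both have degree at most $2$. Adding an edge between $s$ and $t$, oriented so that the triangle is not a directed cycle, thus gives a member of $\B_d^\triangle$. By \eqref{eq:triangle}, our forest is a signed sum of two forests, in one of which $s$ is a child of $t$, while in the other $t$ is a child of $s$. In both, the sum of the depths is larger. Iterating, we reduce to forests whose components are paths, arbitrarily oriented, with the root at one end.

For each edge $vu$ pointing towards the root, substitute $x_{vu}=y_{uv}-x_{uv}$. We obtain products in which every edge carries either a $y$, or an $x$ pointing away from the root. Cutting the paths at the $x$-edges defines the parts of a pattern $p$. The product differs from $z_p$ only by the order of the non-root vertices inside each part. It remains to see that this order is irrelevant.

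Whenever \eqref{eq:triangle} applies to the triangle on $u,v,w$, we have, omitting the factor $\sym R$,
\[
y_{uv}x_{uw}=x_{uv}x_{uw}+x_{vu}x_{vw}+x_{uw}x_{vw}.
\]
The right-hand side is symmetric in $u$ and $v$. Together with the same computation for reversed edges, this gives
\[
y_{uv}x_{uw}=y_{uv}x_{vw},\qquad y_{uv}x_{wu}=y_{uv}x_{wv}.
\]
So an edge, whether it carries an $x$ or a $y$, can slide from one end of a $y$-edge to the other.

Let $s,u,v,t$ be consecutive on a path, going away from the root, where $uv$ carries a $y$ and $t$ may be absent. Slide the edge joining $t$ to $v$ over to $u$. Then slide the edge joining $s$ to $u$ over to $v$. The graphs with a triangle used in these two steps have maximum degree at most $3$, so they lie in $\F$. The path now reads $s,v,u,t$, with the same sequence of $x$'s and $y$'s. These transpositions generate all the required reorderings.
\end{proof}

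\subsection{Fourth main result}
As in \cite{Feray}, we conclude by comparing a generating family with a rank.

\begin{theorem}\label{thm:degree}
Let $3\le d\le\infty$. Every monotone class $\F$ with $\B_d^\triangle\subseteq\F\subseteq\B_d$ is complete, and satisfies $\gamma(\Z\F)=\WQSym_n$. For arbitrary $d\ge0$, the class $\B_d$ fails to be complete exactly when $d=2$ and $n\ge4$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:patterns}, the $\beta_n$ elements $z_p$ span both $\HH_0(\F)$ and $\HH_0(\A)$. The latter group is isomorphic to $Q(\A)\simeq\WQSym_n$, which is free of rank $\beta_n$. So the $z_p$ form a basis of it, and $\HH_0(\F)\to\HH_0(\A)$ is bijective. The first statement follows from Theorem~\ref{thm:main}.

If $d\le1$, the members of $\B_d$ are oriented matchings. Those with a given span generate distinct orthants, so $\iota$ is injective and $\B_d$ is complete. If $n\le3$, then $\B_2=\A$.

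Let finally $d=2$ and $n\ge4$, and let $L$ be spanned by the edges on $\{1,2,3,4\}$. On these vertices there are $12\cdot8=96$ oriented Hamiltonian paths and $3\cdot14=42$ acyclically oriented $4$-cycles. Hence $\HH_0^L(\B_2)$ has rank at least $54$. The numbers of connected acyclic graphs on four vertices with $3,4,5,6$ edges are $128,186,108,24$. As $\A$ is exact, $\HH_0^L(\A)$ has rank $128-186+108-24=26$. So $\iota$, which factors through $\HH_0(\A)$, is not injective on $\HH_0(\B_2)$.
\end{proof}

\subsection{Prescribed defect and fifth main result}
\begin{theorem}\label{thm:universal}
Every finitely generated abelian group $A$ is the defect of a monotone class of bipartite graphs.
\end{theorem}
\begin{proof}
Choose a finite simplicial complex $\Delta$ of dimension at most $2$ with $H^2(\Delta)\simeq A$. For instance, triangulate a wedge of $2$-spheres and of circles with a disc attached by a map of suitable degree. After barycentric subdivision, the vertices of $\Delta$ can be coloured by $1,2,3$ so that no face contains a colour twice.

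Let $G$ be a disjoint union of four long even cycles $C_1,\dots,C_4$, with alternating orientations. Identify the vertices of colour $c$ with distinct edges of $C_c$. Regarding $\emptyset$ as a face of $\Delta$, put
\[
\F=\{S\subseteq G:\ G\setminus S\text{ is not a face of }\Delta\}.
\]
This is a monotone class, contained in the exact class $2^G$.

A face $T$ of $\Delta$ has at most one edge in each cycle. So $G\setminus T$ has the same span as $G$, and nullity $4-|T|$. Thus $D_i(2^G)/D_i(\F)$ has a basis indexed by the faces of dimension $3-i$. The differential is the sum of the anticommuting operators which delete one edge, that is, which add one vertex to $T$. This is the augmented cochain complex of $\Delta$. By Theorem~\ref{thm:main}, $\Def(\F)\simeq\HH_1(2^G,\F)\simeq H^2(\Delta)\simeq A$.
\end{proof}

\section{Application of the main results to oriented forests}\label{sec:forests}

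Equalities between the generating functions of oriented trees are studied in \cite{ADM}. Forests do not form a complete class (Example~\ref{ex:forests}). Nevertheless, Theorem~\ref{thm:degree} shows that one local rule yields all their linear relations.

\begin{corollary}
The kernel of $\Gnc$ on the span of the oriented forests on $[n]$ is generated by the elements
\[
[R\cup\{uv,vw\}]-[R\cup\{uv,uw\}]-[R\cup\{uw,vw\}]+[R\cup\{uw\}],
\]
where $R$ is an oriented forest in which $u,v,w$ lie in three different components. Over $\C$, the same holds for $\Gamma$ and unlabeled forests.
\end{corollary}
\begin{proof}
Let $r$ be the linear map on $\Z\B_\infty^\triangle$ which fixes forests and deletes the edge $uw$ from a graph with triangle $\{uv,vw,uw\}$. Then $\gamma r=\gamma$. Of the two cyclic inclusion-exclusion elements of such a graph, $r$ sends one to zero and the other to the displayed element, which therefore lies in the kernel. By Theorem~\ref{thm:degree}, any relation $x$ between forests is a combination of cyclic inclusion-exclusion elements of $\B_\infty^\triangle$. Since $x=r(x)$, the first statement follows. The second follows by applying the exact functor $M\mapsto M_{S_n}$, as in Theorem~\ref{thm:com}.
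\end{proof}

\end{document}
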